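\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Priors with a zero-temperature large deviation principle]
{Priors with a zero-temperature large deviation principle: a capacity
criterion for general pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

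\begin{abstract}
Berman showed that a Coulomb gas, or a Riesz gas of order $\alpha\le2$,
has no zeroth-order phase transition exactly when its prior is strongly
determining. We extend this theorem to interactions satisfying a bounded
maximum principle, including all Riesz kernels, without any regularity
of the support. We also compute the zero-temperature Gamma-limit when a
transition does occur. We then give, for every prior and every cooling
rate, a necessary and sufficient capacity criterion for the
zero-temperature Large Deviation Principle and free energy asymptotics.
On a locally regular support the criterion is equivalent to the strong
Bernstein-Markov property. For Riesz gases at fixed temperature it becomes
a condition on the masses of small balls. In particular, the Stahl-Totik
criterion $\Lambda^*$ is necessary for the regularity of a planar measure
with non-polar support.
\end{abstract}

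\maketitle

\section{Introduction}

How thinly may a prior $\mu_0$ be spread over its support before a cold
gas of repelling particles, sampled with respect to $\mu_0$, stops
behaving as potential theory predicts? Berman \cite{B} studied this
question for Coulomb gases and for the Riesz kernels $|x-y|^{\alpha-d}$
with $\alpha\le2$. For priors which do not charge polar sets and have
locally regular support, he proved that the Large Deviation Principle
(LDP) extends continuously to zero temperature iff $\mu_0$ is strongly
determining. He left three problems open \cite[Sections 1.4 and 4.2]{B}:
\begin{itemize}
\item to extend this theorem to general pair interactions;
\item to characterize the priors for which the LDP holds at zero
temperature, whether or not it is continuous there;
\item to decide whether these priors are the Bernstein-Markov measures,
as he proved for the logarithmic gas on the real line.
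\end{itemize}
We solve these problems for the following class of interactions.

Let $X$ be a compact metric space and let $W:X\times X\to[1,\infty]$ be
symmetric, continuous, and infinite exactly on the diagonal. The bound
$W\ge1$ is only a normalization, achieved by adding a constant. The
\emph{potential}, the \emph{mutual energy} and the \emph{energy} of
measures on $X$ are
\[
U_\nu(x):=\int W(x,y)\,d\nu(y),\qquad
\langle\mu,\nu\rangle:=\int U_\nu\,d\mu,\qquad
E(\mu):=\tfrac12\langle\mu,\mu\rangle .
\]
The \emph{capacity} $\cC(A)$ of a Borel set is the supremum of $1/E(\mu)$
over the probability measures carried by $A$, and $A$ is \emph{polar} if
$\cC(A)=0$. For $M\in[1,\infty]$ we write $U^M_\nu$, $E^M$ and $\cC^M$
for the same objects defined by the kernel $W^M:=\min(W,M)$. We call $W$
\emph{admissible} if there is a constant $\kappa$ such that the
\emph{bounded maximum principle}
\begin{equation}\label{eq:mp}
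\sup_XU^M_\tau\le\kappa\sup_{\supp\tau}U^M_\tau
\end{equation}
holds for all non-zero measures $\tau$ and all $M$.

If $X\subset\R^d$, then \eqref{eq:mp} holds whenever $W$ is comparable to
a non-increasing function of $|x-y|$ (Lemma \ref{lem:examples}). This
covers the logarithmic kernel, the whole Riesz range $0<\alpha<d$,
anisotropic kernels comparable to these and, by embedding, Green functions
of closed Riemannian manifolds. We assume neither positive definiteness
nor a domination principle.

A \emph{prior} is a probability measure $\mu_0$ on $X$ whose support $S$
is non-polar. We denote by $\cP(S)$ the space of probability measures on
$S$.

\subsection{Determining measures for general interactions}

For a measure $\nu$ of mass at most one and $\phi\in C(X)$ set
\[
O(\nu,\phi):=\{x\in S:\ U_\nu(x)+\phi(x)<0\}.
\]
The prior is \emph{strongly determining} if it charges every non-empty
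set of this form, and $S$ is \emph{locally regular} if every such set is
non-polar. In the setting of \cite{B}, with $X$ a large ball, these
notions agree with the ones used there (see \cite[Prop 2.6, Lemma
2.14]{B}). We call $\mu_0$ \emph{quasi-determining} if it charges every
non-polar $O(\nu,\phi)$. On a locally regular support this is the same as
being strongly determining. Finally, $\mu_0$ has the \emph{Energy
Approximation Property} if every $\mu\in\cP(S)$ is a weak limit of
probability measures $\mu_j\ll\mu_0$ with $E(\mu_j)\to E(\mu)$.

Let $D_{\mu_0}$ be the entropy relative to $\mu_0$. For $T\ge0$ put
\[
E_\phi(\mu):=E(\mu)+\int\phi\,d\mu,\qquad
F_{\phi,T}:=E_\phi+TD_{\mu_0},\qquad
f_\phi(T):=\inf_{\cP(S)}F_{\phi,T},
\]
where $F_{\phi,0}=E_\phi$. A jump of $f_\phi$ at $T=0$ is called a
zeroth-order phase transition. The corresponding gas at inverse
temperature $\beta_N$ is the probability measure
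$Z_{N,\phi}^{-1}e^{-\beta_NH_\phi}\mu_0^{\otimes N}$ on $S^N$, where
\[
H_\phi:=H+\sum_{i=1}^N\phi(x_i),\qquad
H:=\frac1{N-1}\sum_{i<j}W(x_i,x_j).
\]
Its free energy and its empirical measure are
\[
f_{N,\phi}:=-\frac{1}{N\beta_N}\log Z_{N,\phi},\qquad
\delta_N:=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]
When $\beta_N\to\infty$ we say that the \emph{zero-temperature LDP} holds
if, for $\phi=0$, the laws of $\delta_N$ satisfy an LDP on $\cP(S)$ with
speed $N\beta_N$ and rate functional $E-f_0(0)$. By Varadhan's lemma the
LDP then holds for every $\phi$, with rate functional $E_\phi-f_\phi(0)$.

\begin{thm}\label{thm:gamma}
Let $W$ be admissible and assume that $\mu_0$ does not charge polar sets.
There is a Borel set $S^*\subset S$, unique up to a polar set, such that
$F_{0,T}$ Gamma-converges on $\cP(S)$, as $T\to0$, to
\[
E^*(\mu):=\begin{cases}E(\mu)&\text{if }\mu(S^*)=1,\\
\infty&\text{otherwise.}\end{cases}
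\]
Moreover, the following are equivalent:
\begin{enumerate}
\item $\mu_0$ is quasi-determining.
\item $S\setminus S^*$ is polar, i.e. $E^*=E$.
\item $\mu_0$ has the Energy Approximation Property.
\item $f_\phi$ is continuous at $T=0$ for every $\phi$.
\item For every $\phi$, each limit point, as $T\to0$, of minimizers of
$F_{\phi,T}$ minimizes $E_\phi$.
\item The zero-temperature LDP holds for every sequence
$\beta_N\to\infty$.
\end{enumerate}
\end{thm}

The hypothesis \eqref{eq:mp} cannot be omitted, even if $W$ is positive
definite and $S$ is locally regular (Section \ref{sec:nomp}).

\subsection{The LDP at a prescribed cooling rate}

Now fix one sequence $\beta_N\to\infty$. The main example is
$\beta_N=p(N-1)$ with $p>0$, which gives the usual gas at a fixed
temperature, without mean field scaling. We say that Borel sets
$A_N\subset S$ form an \emph{asymptotic carrier} if, for some
$\epsilon>0$ and all large $N$,
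\[
\mu_0(S\setminus A_N)\le e^{-\epsilon\beta_N}.
\]
Let $\cD_N$ be the set of measures $\frac1{N-1}\sum_{i=1}^n\delta_{y_i}$
with $y_i\in X$ and $0\le n\le N-1$. The prior satisfies the
\emph{Bernstein-Markov inequality with weight $\phi$} if
\begin{equation}\label{eq:bm}
\sup_Se^{-\beta_N(U_\nu+\phi)}\le
e^{o(\beta_N)}\int e^{-\beta_N(U_\nu+\phi)}\,d\mu_0
\end{equation}
uniformly over the probability measures $\nu\in\cD_N$. It has the
\emph{strong Bernstein-Markov property} if this holds for all $\phi$. As
in \cite{BLW}, the exponent is tied to the number of points. The
following is our main result.

\begin{thm}\label{thm:main}
Let $W$ be admissible, let $\mu_0$ be any prior and let
$\beta_N\to\infty$. The following are equivalent:
\begin{enumerate}
\item The zero-temperature LDP holds and $f_{N,0}\to f_0(0)$.
\item $f_{N,\phi}\to f_\phi(0)$ for every $\phi$.
\item For every asymptotic carrier $(A_N)$ and every open set $V$,
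\begin{equation}\label{eq:crit}
\liminf_{N\to\infty}\cC^N(A_N\cap V)\ge\cC(S\cap V).
\end{equation}
\item If $\nu_N\in\cD_N$ converges to $\nu$ along a subsequence and
$O(\nu,\phi)$ is non-polar, then
$\mu_0(O(\nu_N,\phi))\ge e^{-o(\beta_N)}$ along that subsequence.
\end{enumerate}
If $S$ is locally regular, these conditions are also equivalent to
\begin{enumerate}
\item[(5)] $\mu_0$ has the strong Bernstein-Markov property.
\end{enumerate}
The requirement $f_{N,0}\to f_0(0)$ in (1) is redundant if $\mu_0$ does
not charge polar sets, and also if $\beta_N=p(N-1)$.
\end{thm}

Thus, at a fixed temperature and on a locally regular support, the LDP
holds iff the prior has the strong Bernstein-Markov property. Condition
\eqref{eq:crit} is a local, finite $N$ form of Ullman's criterion, which
asks that all carriers of $\mu_0$ have full capacity. The temperature
decides how much mass may be discarded, and the number of particles
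decides the height at which the kernel is truncated.

\subsection{Riesz gases, mass density and orthogonal polynomials}

Let $X\subset\R^d$ be a closed ball containing $S$ in its interior. Let
$W=g(|x-y|)+c_0$, where $c_0\ge0$ is a normalizing constant and
\[
g(r)=r^{-s}\quad(0<s<d),\qquad g(r)=-\log r\quad(s=0).
\]
Thus $s=d-\alpha$. In this case $E$ is strictly convex where it is finite
\cite[Chapter 4]{BHS}, so $E_\phi$ has a unique minimizer $\mu_\phi$ on
$\cP(S)$. The pair $(S,\phi)$ is \emph{regular} if
$U_{\mu_\phi}+\phi\ge\int(U_{\mu_\phi}+\phi)\,d\mu_\phi$ everywhere on
$S$. Fix any $L>0$, with $L>d$ if $s=0$, and set
\[
\Lambda_r:=\{x\in\R^d:\ \mu_0(B(x,r))\ge e^{-Lg(r)}\}.
\]
We can now treat one weight at a time.

\begin{thm}\label{thm:riesz}
Let $0\le s<d$, let $\mu_0$ be any prior, and assume that $\beta_N/N$
stays between two positive constants. For a given $\phi\in C(X)$ the
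following are equivalent:
\begin{enumerate}
\item $f_{N,\phi}\to f_\phi(0)$.
\item $\inf_{\cP(\Lambda_r)}E_\phi\to\inf_{\cP(S)}E_\phi$ as $r\to0$.
\end{enumerate}
If $\mu_0$ does not charge polar sets, they are equivalent to
\begin{enumerate}
\item[(3)] $\E(\delta_N)\to\mu_\phi$ weakly, for the gas with weight
$\phi$.
\end{enumerate}
If $s\ge d-2$ and $(S,\phi)$ is regular, (1) and (2) are equivalent to
\begin{enumerate}
\item[(4)] $\mu_0$ satisfies the Bernstein-Markov inequality with weight
$\phi$.
\end{enumerate}
\end{thm}

The last equivalence fails for every $s\in\,]0,d-2[$, and so does the
fixed weight version of Berman's theorem (Section \ref{sec:fixed}).

Now let $S\subset\C$, let $P_k$ be the monic orthogonal polynomials of
$\mu_0$, and let $\capa$ be the logarithmic capacity. The measure $\mu_0$
is \emph{regular} in the sense of Stahl and Totik \cite{StT} if
$\|P_k\|^{1/k}\to\capa(S)$, the norm being that of $L^2(\mu_0)$.

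\begin{cor}\label{cor:op}
Let $\mu_0$ be a probability measure on $\C$ with compact non-polar
support $S$. Then $\mu_0$ is regular iff
\begin{equation}\label{eq:lambda}
\lim_{r\to0}\capa\{z\in\C:\ \mu_0(B(z,r))\ge r^L\}=\capa(S)
\end{equation}
for some $L>0$, and in that case \eqref{eq:lambda} holds for every $L>2$.
If $\mu_0$ does not charge polar sets, regularity is also equivalent to
the weak convergence of $N^{-1}\sum_{k<N}|P_k|^2\|P_k\|^{-2}\mu_0$ to the
equilibrium measure of $S$.
\end{cor}

\subsection{Further relations to previous results}

Theorem \ref{thm:gamma} extends \cite[Theorems 1.1 and 1.2]{B} and their
Riesz versions. That the Energy Approximation Property suffices for the
LDP goes back to \cite{CGZ,DLR,GZ}. The set $S^*$ is a quasi-support of
$\mu_0$, in the spirit of Fuglede \cite{F}. In the logarithmic case the
zero-temperature limit of the minimizers, for priors which need not be
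determining, is covered by \cite{GLZ}.

For strictly convex $E$ the implication (5)$\Rightarrow$(1) of Theorem
\ref{thm:main} is known: see Bloom, Levenberg and Wielonsky \cite{BLW}
and \cite[Theorem 4.6]{B}. The converse was proved in
\cite[Theorem 4.12]{B} for the logarithmic gas on $\R$ with a prior not
charging polar sets. That proof uses a result of Totik, which the last
statement of Corollary \ref{cor:op} extends from $\R$ to $\C$. The mass
condition in \cite{BLW} is $\mu_0(B(x,r))\ge cr^L$ on $S$, together with
geometric assumptions on $S$. By Theorems \ref{thm:main} and
\ref{thm:riesz}, the bound $\mu_0(B(x,r))\ge\exp(-Lr^{-s})$ already gives
the LDP when $s>0$, on any non-polar $S$.

Condition \eqref{eq:lambda} is criterion $\Lambda^*$ of Stahl and Totik,
who proved that it is sufficient \cite[Theorem 4.2.3]{StT}. Their
necessary condition on an interval \cite[Theorem 4.2.8]{StT} has the much
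smaller threshold $e^{-\eta/r}$. This gap is pointed out in
\cite[Section 3]{BLPW}, and Corollary \ref{cor:op} closes it.

We do not treat the pluripotential analogs in $\C^n$. Nor do we classify
the other rate functionals that may occur when \eqref{eq:crit} fails.

\subsection{On the proofs}

The arguments of \cite{B} rest on envelopes and Legendre duality, and
hence on the domination principle and on convexity. We use two other
tools. Lemma \ref{lem:thin} says that if an inequality for potentials
breaks down in the limit, then the sets where it holds have relatively
small capacity in some open set. Lemma \ref{lem:greedy} builds
configurations of low energy one particle at a time, as in the
construction of Leja points \cite{Lej}. To pass from the behavior of
$\delta_N$ back to the free energy we use a cavity argument, based on the
tensorization of entropy. Lemmas \ref{lem:examples}--\ref{lem:weak} are
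classical in substance (compare \cite{La}), and we include their short
proofs.

\subsection{Organization}

Section \ref{sec:pot} contains the potential theory. Theorem
\ref{thm:gamma} is proved in Section \ref{sec:gamma}, apart from item
(6), which is treated with Theorem \ref{thm:main} in Section
\ref{sec:ldp}. Riesz gases and orthogonal polynomials are the subject of
Section \ref{sec:riesz}. The appendix contains the two counterexamples.

\subsection{General notation}

Measures are finite, positive and Borel, and their convergence is weak
convergence. We denote by $\cM$ the compact space of measures on $X$ of
mass at most one. We write $\dist$ both for the metric of $X$ and for the
$1$-Wasserstein metric on $\cP(X)$. Balls $B(x,r)$ are closed. An
asymptotic carrier which is only given along a subsequence is completed
by $A_N:=S$. Except in Section \ref{sec:nomp}, $W$ is admissible.

\section{Potential theory without a domination principle}\label{sec:pot}

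\subsection{Preliminaries}

Restricting $\mu$ to $A$ and normalizing gives
\begin{equation}\label{eq:cap}
\mu(A)^2\le\cC^M(A)E^M(\mu)\qquad\text{if }E^M(\mu)<\infty .
\end{equation}
So a Borel set is polar iff it is null for all measures of finite energy.
Such measures have no atoms. The first lemma is Ugaheri's maximum
principle.

\begin{lem}\label{lem:examples}
If $X\subset\R^d$ and $C^{-1}g(|x-y|)\le W(x,y)\le Cg(|x-y|)$ with $g$
non-increasing, then \eqref{eq:mp} holds.
\end{lem}

\begin{proof}
Fix $y\in X$. Cover $\R^d$ by $n_d$ closed cones with vertex $y$, in each
of which any two rays make an angle of at most $\pi/3$. In a cone which
meets $\supp\tau$, let $x$ be a point of $\supp\tau$ nearest to $y$. Every
$z\in\supp\tau$ in this cone satisfies $|z-x|\le|z-y|$, and hence
$W^M(y,z)\le C^2W^M(x,z)$. We can thus take $\kappa=n_dC^2$.
\end{proof}

We call a measure \emph{tame} if its potential is finite and continuous
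on $X$.

\begin{lem}\label{lem:tame}
(a) A measure dominated by a multiple of a tame measure is tame.

(b) If $U_\mu<\infty$ $\mu$-a.e., then $\mu|_K$ is tame for compact sets
$K$ with $\mu(X\setminus K)$ arbitrarily small.

(c) The set $\{U_\mu=\infty\}$ is always polar. In particular, (b)
applies to any $\mu$ which does not charge polar sets.
\end{lem}

\begin{proof}
(a) Two lower semi-continuous (lsc) functions with a finite continuous
sum are continuous.

(b) The measure $\mu$ has no atoms, so
$\int_{B(x,\rho)}W(x,\cdot)\,d\mu\to0$ for $\mu$-a.e. $x$ as $\rho\to0$.
By Egorov's theorem the convergence is uniform on a compact set $K$ of
almost full measure. Put $\tau=\mu|_K$. Applying \eqref{eq:mp} to
$\tau|_{B(y,\rho/2)}$ shows that
$\int_{B(y,\rho/2)}W(y,\cdot)\,d\tau\to0$ uniformly in $y\in X$. Hence
the continuous functions $U_\tau^M$ converge uniformly to $U_\tau$.

(c) Otherwise this set would carry a non-zero tame measure $\tau$, by
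(b). Then $\infty=\int U_\mu\,d\tau=\int U_\tau\,d\mu<\infty$.
\end{proof}

In particular, a probability measure $\mu$ of finite energy is the limit
of tame normalized restrictions of $\mu$ whose energies tend to $E(\mu)$.

\begin{lem}\label{lem:weak}
For any measure $\nu$, any $t>0$ and any $M\in[1,\infty]$,
\[
\cC^M(\{U^M_\nu\ge t\})\le8\kappa\,\nu(X)/t .
\]
If $\nu\in\cD_N$ and $t\le1$, the same bound holds for
$\cC^N(\{U_\nu\ge t\})$.
\end{lem}

\begin{proof}
Let $\mu$ be a probability measure carried by $\{U^M_\nu\ge t\}$, with
$E^M(\mu)<\infty$. Its restriction $\tau$ to the compact set
$\{U^M_\mu\le4E^M(\mu)\}$ has mass at least $1/2$. By \eqref{eq:mp},
\[
t/2\le\int U^M_\nu\,d\tau=\int U^M_\tau\,d\nu\le4\kappa E^M(\mu)\nu(X).
\]
If $\nu\in\cD_N$ and $U^N_\nu(x)\ne U_\nu(x)$, then
$U^N_\nu(x)\ge N/(N-1)>1$. Hence $\{U_\nu\ge t\}=\{U^N_\nu\ge t\}$ for
$t\le1$.
\end{proof}

\begin{lem}\label{lem:lsc}
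Let $\pi_j\to\sigma\otimes\sigma$ in $\cP(X^2)$. Then
$\liminf\int W\,d\pi_j\ge2E(\sigma)$. If
$\int W\,d\pi_j\to2E(\sigma)<\infty$, then
$\limsup\int_QW\,d\pi_j\le\int_QW\,d\sigma^{\otimes2}$ for every closed
$Q\subset X^2$. In particular,
\begin{equation}\label{eq:ui}
\lim_{\rho\to0}\limsup_{j\to\infty}\int_{\dist(x,y)\le\rho}W\,d\pi_j=0 .
\end{equation}
\end{lem}

\begin{proof}
The function $W$ is lsc, and so is the function which equals $W$ off $Q$
and $0$ on $Q$. For \eqref{eq:ui}, note that $\sigma$ has no atoms.
\end{proof}

We apply the lemma to $\pi_j=\mu_j\otimes\mu_j$, where $\mu_j\to\sigma$.
We also apply it to
$\pi_N=\frac1{N(N-1)}\sum_{i\ne j}\delta_{(x_i,x_j)}$, where
$\delta_N\to\sigma$; here $\int W\,d\pi_N=2H/N$. By compactness, every
closed $\mathcal F\subset\cP(S)$ satisfies
\begin{equation}\label{eq:closed}
\liminf_{N\to\infty}\ \inf_{\delta_N\in\mathcal F}H_\phi/N
\ge\inf_{\mathcal F}E_\phi .
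\end{equation}
Since $H_\phi/N$ has mean $E_\phi(\mu)$ under $\mu^{\otimes N}$, it
follows that
\begin{equation}\label{eq:min}
f_{N,\phi}\ge\min_{S^N}H_\phi/N\longrightarrow f_\phi(0).
\end{equation}
We also record the elementary bound
\begin{equation}\label{eq:trunc}
E^M(\delta_N)\le\frac HN+\frac M{2N}.
\end{equation}

\subsection{A thinness lemma}

\begin{lem}\label{lem:thin}
Let $\nu_N\in\cD_N$ converge to $\nu$ along a subsequence and put
$A_N=S\setminus O(\nu_N,\phi)$. Assume that $\sigma\in\cP(S)$ has finite
energy and charges $O(\nu,\phi)$. Then for every $\eta>0$ there are a
compact set $K\subset S$ with $\sigma(K)>0$ and an open set $V\supset K$
such that, along the subsequence,
\[
\limsup\cC^N(A_N\cap V)\le\eta\,\frac{\sigma(K)^2}{E(\sigma|_K)}
\le\eta\,\cC(S\cap V).
\]
\end{lem}

\begin{proof}
\emph{Step 1: Choice of $K$.}
Take $t\in\,]0,1]$ such that $K_0=S\cap\{U_\nu+\phi\le-2t\}$ has positive
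$\sigma$-measure. For any $\rho>0$ there are finitely many disjoint
compact sets $K_i\subset K_0$, of diameter at most $\rho$ and positive
$\sigma$-measure, with $\sum\sigma(K_i)\ge\sigma(K_0)/2$. By the
Cauchy-Schwarz inequality,
\[
\sum_i\bigl(\nu(K_i)E(\sigma|_{K_i})\bigr)^{1/2}\le
\Bigl(\int_{\dist(x,y)\le\rho}W\,d\sigma^{\otimes2}\Bigr)^{1/2}.
\]
The right hand side tends to $0$ with $\rho$. So for small $\rho$ one of
the sets $K=K_i$ satisfies
\begin{equation}\label{eq:piece}
\nu(K)<\frac{\eta t}{8\kappa}\,\frac{\sigma(K)^2}{E(\sigma|_K)} .
\end{equation}

\emph{Step 2: Choice of $V$.}
Let $Q$ be a closed neighborhood of $K$ such that $\nu(Q)$ is still
smaller than the right hand side of \eqref{eq:piece}. Take a continuous
$\chi:X\to[0,1]$ which vanishes near $K$ and equals $1$ off $Q$. Near $K$
the functions $U_{\chi\nu_N}$ converge uniformly to the continuous
function $U_{\chi\nu}\le U_\nu$. Hence there is an open set $V\supset K$
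on which $U_{\chi\nu_N}+\phi\le-t$ for large $N$. Since
$\nu_N\le\chi\nu_N+\nu_N|_Q$, we get
\[
A_N\cap V\subset\{U_{\nu_N|_Q}\ge t\}.
\]
Now $\nu_N|_Q\in\cD_N$ and $\limsup\nu_N(Q)\le\nu(Q)$, so Lemma
\ref{lem:weak} gives the first inequality. The second one is
\eqref{eq:cap}.
\end{proof}

\subsection{A sequential construction}

\begin{lem}\label{lem:greedy}
Let $\sigma\in\cP(S)$ be tame and let $\epsilon>0$. There is a sequence
of pairs $(\sigma_k,V_k)$ with the following properties. It takes only
finitely many values, each $\sigma_k\ll\sigma$ is a tame probability
measure, and $V_k$ is an open neighborhood of $\supp\sigma_k$. Moreover,
for all large $N$, if $\tau_1,\dots,\tau_N\in\cP(S)$ and
$\nu_k:=\frac1{N-1}\sum_{i<k}\tau_i$ satisfy
\begin{equation}\label{eq:rule}
\tau_k(V_k)=1,\qquad
\langle\nu_k,\tau_k\rangle<\langle\nu_k,\sigma_k\rangle+\epsilon
\qquad(1\le k\le N),
\end{equation}
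then
\[
\dist\Bigl(\frac1N\sum_k\tau_k,\sigma\Bigr)\le2\epsilon,\qquad
\frac1{N(N-1)}\sum_{i<k}\langle\tau_i,\tau_k\rangle\le E(\sigma)+2\epsilon .
\]
\end{lem}

\begin{proof}
Split $S$ into finitely many Borel pieces, the closure of each lying in
an open set of diameter at most $\epsilon$ on which $U_\sigma$ oscillates
by at most $\epsilon$. Discard the $\sigma$-null pieces. List the others,
with repetitions, so that each piece $P$ has asymptotic frequency
$\sigma(P)$. Let $\sigma_k$ be the normalized restriction of $\sigma$ to
the $k$th piece in the list, and let $V_k$ be the corresponding open set.

The first estimate holds because $\dist(\tau_k,\sigma_k)\le\epsilon$ and
$N^{-1}\sum_{k\le N}\sigma_k\to\sigma$. Next, uniformly on $X$ and in
$i\le N$,
\[
\frac1{N-1}\sum_{k=i+1}^NU_{\sigma_k}=\Bigl(1-\frac iN\Bigr)U_\sigma+o(1).
\]
The double sum to be estimated equals
$N^{-1}\sum_k\langle\nu_k,\tau_k\rangle$. By \eqref{eq:rule} it is at most
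\[
\epsilon+\frac1N\sum_i\Bigl(1-\frac iN\Bigr)\langle\sigma,\tau_i\rangle+o(1)
\le\frac{3\epsilon}2+
\frac1N\sum_i\Bigl(1-\frac iN\Bigr)\langle\sigma,\sigma_i\rangle+o(1).
\]
Summation by parts shows that the last average tends to
$\frac12\langle\sigma,\sigma\rangle=E(\sigma)$.
\end{proof}

To fulfil \eqref{eq:rule} we use the following weights. Let $\nu\in\cM$
and $b>\langle\nu,\sigma_k\rangle$. Put $\phi=-b\chi$, where
$\chi:X\to[0,1]$ is continuous, equals $1$ on $\supp\sigma_k$ and
vanishes off $V_k$. Then
\begin{equation}\label{eq:weight}
\sigma_k(O(\nu,\phi))>0,\qquad
O(\nu',\phi)\subset V_k\cap\{U_{\nu'}<b\}\quad\text{for all }\nu'\in\cM .
\end{equation}

\section{Determining measures and the Gamma-limit of the free energy}
\label{sec:gamma}

In this section $\mu_0$ does not charge polar sets.

\subsection{The set $S^*$}

Let $\mathcal A$ be the set of pairs $(\nu,\phi)$ with
$\mu_0(O(\nu,\phi))=0$. It is a subset of the separable metrizable space
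$\cM\times C(X)$, so it contains a dense sequence $(\nu_n,\phi_n)$. Define
\[
S^*:=S\setminus\bigcup_nO(\nu_n,\phi_n).
\]

\begin{lem}\label{lem:star}
If $(\nu,\phi)\in\mathcal A$, then $S^*\cap O(\nu,\phi)$ is polar.
\end{lem}

\begin{proof}
Otherwise this set carries a tame probability measure $\tau$. The
function $(\nu',\phi')\mapsto\int(U_{\nu'}+\phi')\,d\tau$ is then
continuous, non-negative at every $(\nu_n,\phi_n)$, and negative at
$(\nu,\phi)$. This contradicts density.
\end{proof}

\begin{prop}\label{prop:approx}
Let $\mu\in\cP(S)$.

(a) If $\mu_j\to\mu$, $\mu_j\ll\mu_0$ and $E(\mu_j)\le C$, then
$\mu(S^*)=1$.

(b) If $\mu(S^*)=1$ and $E(\mu)<\infty$, there are probability measures
$\mu_j\to\mu$, each with bounded density with respect to $\mu_0$, such
that $E(\mu_j)\to E(\mu)$.
\end{prop}

\begin{proof}
(a) Fix $(\nu,\phi)\in\mathcal A$ and $t>0$. It suffices to show that the
compact set $K=S\cap\{U_\nu+\phi\le-2t\}$ is $\mu$-null. Let $\eta>0$.
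Apply Lemma \ref{lem:tame}(b) to $\nu|_K$ and inner regularity to
$\nu|_{X\setminus K}$. This gives $\nu=\nu'+\nu''$, where
$\nu''(X)\le\eta$ and $U_{\nu'}$ is continuous near $K$. So
$U_{\nu'}+\phi<-t$ on an open set $V\supset K$, and hence
$U_{\nu''}\ge t$ holds $\mu_0$-a.e. on $V$. By \eqref{eq:cap} and Lemma
\ref{lem:weak},
\[
\mu(K)^2\le\liminf\mu_j(V)^2\le8\kappa C\eta/t .
\]
Now let $\eta\to0$.

(b) We may assume that $\mu=\sigma$ is tame. Fix $\epsilon>0$ and take
$(\sigma_k,V_k)$ from Lemma \ref{lem:greedy}. Given $k$ and $\nu\in\cM$,
use \eqref{eq:weight} with $b=\langle\nu,\sigma_k\rangle+\epsilon$. Since
$\sigma_k$ is carried by $S^*$, Lemma \ref{lem:star} shows that $\mu_0$
charges $O(\nu,\phi)$. By Lemma \ref{lem:tame} this set carries a tame
probability measure $\tau$ with bounded density with respect to $\mu_0$.
It satisfies
\[
\tau(V_k)=1,\qquad
\langle\nu,\tau\rangle<\langle\nu,\sigma_k\rangle+\epsilon .
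\]
The last condition is open in $\nu$, and $\cM$ is compact. Hence $\tau$
can always be chosen from one finite family, independent of $k$ and
$\nu$.

Choose $\tau_1,\dots,\tau_N$ successively from this family so that
\eqref{eq:rule} holds. The self-energies $E(\tau_k)$ are bounded
independently of $N$. So $N^{-1}\sum\tau_k$ has bounded density, lies
within $2\epsilon$ of $\sigma$, and has energy at most
$E(\sigma)+2\epsilon+O(1/N)$. Since $E$ is lsc, this proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma}, except for item (6)}

If $\mu_T\to\mu$, then $\liminf F_{0,T}(\mu_T)\ge E^*(\mu)$, by
Proposition \ref{prop:approx}(a) and the lower semi-continuity of $E$.
The measures in Proposition \ref{prop:approx}(b) have finite entropy, so
they give a recovery family if $j\to\infty$ slowly enough as $T\to0$.
This proves the Gamma-convergence. The set $S^*$ is unique up to a polar
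set because every non-polar Borel set carries a measure of finite energy.

Item (1) implies (2) by the definition of $S^*$, and the converse is
Lemma \ref{lem:star}. Items (2) and (3) are equivalent by Proposition
\ref{prop:approx}, since a measure of infinite energy can always be
approximated as required.

By Gamma-convergence and compactness, $f_\phi(T)$ tends to the minimum of
$E^*(\mu)+\int\phi\,d\mu$, and this minimum is attained at each limit
point of minimizers. It is finite by Lemma \ref{lem:tame}(c). Hence (2)
implies (5), and (5) implies (4).

Finally, assume (4) and suppose that $S\setminus S^*$ contains a
non-polar compact set $K$. Apply (4) to $\phi_j=j\dist(\cdot,K)$. We get
measures $\mu_j$ with $E^*(\mu_j)+\int\phi_j\,d\mu_j\le1/\cC(K)$. Any
limit point $\mu$ is supported in $K$. It also satisfies
$E^*(\mu)<\infty$, because a Gamma-limit is lsc. This contradiction
proves (2). \qed

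\section{Large deviations}\label{sec:ldp}

\subsection{Asymptotic carriers and Bernstein-Markov inequalities}

We call a sequence of Borel sets $\Omega_N\subset S^N$ \emph{large} if
$\mu_0^{\otimes N}(\Omega_N)\ge e^{-o(N\beta_N)}$.

\begin{lem}\label{lem:count}
Let $(A_N)$ be an asymptotic carrier.

(a) If $(\Omega_N)$ is large, there are configurations in $\Omega_N$ with
$\delta_N(A_N)\to1$.

(b) If $f_{N,\phi}\to f_\phi(0)$, there are configurations in $S^N$ with
$H_\phi/N\to f_\phi(0)$ and $\delta_N(A_N)\to1$.
\end{lem}

\begin{proof}
For any $\theta>0$, the configurations with at least $\theta N$ points
outside $A_N$ have measure at most $2^Ne^{-\epsilon\theta N\beta_N}$.
Since $\beta_N\to\infty$, they do not cover $\Omega_N$ for large $N$.
This proves (a).

For (b), put $\Omega_N=\{e^{-\beta_NH_\phi}\ge Z_{N,\phi}/2\}$. Then
$Z_{N,\phi}/2\le\mu_0^{\otimes N}(\Omega_N)e^{-\beta_N\min H_\phi}$. By
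\eqref{eq:min} the sequence $(\Omega_N)$ is large, and (a) applies.
\end{proof}

\begin{lem}\label{lem:bm}
If \eqref{eq:bm} holds, then $f_{N,\phi}\to f_\phi(0)$. If it fails,
there are $t\in\R$ and probability measures $\nu_N\in\cD_N$, converging
to some $\nu$ along a subsequence, such that $O(\nu,\phi-t)$ is non-empty
and the sets $S\setminus O(\nu_N,\phi-t)$ form an asymptotic carrier.
\end{lem}

\begin{proof}
The first statement is standard. Applying \eqref{eq:bm} in each variable
gives $\max e^{-\beta_NH_\phi}\le e^{o(N\beta_N)}Z_{N,\phi}$, and we
conclude by \eqref{eq:min}.

If \eqref{eq:bm} fails, then for some $\epsilon>0$ there is a subsequence
$\nu_N\to\nu$ with
\[
\int e^{-\beta_N(U_{\nu_N}+\phi)}\,d\mu_0\le e^{-\beta_N(m_N+3\epsilon)},
\qquad m_N:=\min_S(U_{\nu_N}+\phi).
\]
The number $m=\min_S(U_\nu+\phi)$ is finite, since $S$ is non-polar. As
$U_\nu(x)$ is jointly lsc in $(\nu,x)$, we have $m_N\ge m-\epsilon$ for
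large $N$. With $t=m+\epsilon$, Markov's inequality gives
$\mu_0(O(\nu_N,\phi-t))\le e^{-\epsilon\beta_N}$.
\end{proof}

\subsection{Proof of the equivalences in Theorem \ref{thm:main}}

Denote by (3$'$) the weaker form of (3) in which the right hand side of
\eqref{eq:crit} is divided by $4$. Item (1) implies (2) by Varadhan's
lemma.

\emph{Step 1: (2) implies (3$'$).}
Let $\sigma$ be a probability measure of finite energy with compact
support in $S\cap V$. Take a continuous $\phi\ge0$ which vanishes on
$\supp\sigma$ and equals $4E(\sigma)$ off $V$. Then
$f_\phi(0)\le E(\sigma)$. By \eqref{eq:trunc} and $E(\sigma)\ge1/2$, the
configurations of Lemma \ref{lem:count}(b) satisfy
\[
\delta_N(A_N\cap V)\ge\tfrac34-o(1),\qquad
E^N(\delta_N)\le2E(\sigma)+o(1).
\]
So $\liminf\cC^N(A_N\cap V)\ge9/(32E(\sigma))$, by \eqref{eq:cap}. By
inner regularity the supremum of $1/E(\sigma)$ over all such $\sigma$ is
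$\cC(S\cap V)$.

\emph{Step 2: (3$'$) implies (4).}
If (4) fails, then along a further subsequence the sets
$A_N=S\setminus O(\nu_N,\phi)$ form an asymptotic carrier. The non-polar
set $O(\nu,\phi)$ carries a probability measure of finite energy. Lemma
\ref{lem:thin}, with $\eta=1/5$, now contradicts (3$'$).

\emph{Step 3: (4) implies that, for every $\sigma\in\cP(S)$ of finite
energy and every $\epsilon>0$, the following sets form a large sequence:}
\[
\Omega_N(\sigma,\epsilon):=
\{\dist(\delta_N,\sigma)\le2\epsilon,\ \ H/N\le E(\sigma)+2\epsilon\}.
\]
We may assume that $\sigma$ is tame. Take $(\sigma_k,V_k)$ from Lemma
\ref{lem:greedy} and put
\[
G_k(\nu):=\{x\in S\cap V_k:\ U_\nu(x)<\langle\nu,\sigma_k\rangle+\epsilon\}.
\]
We claim that $\mu_0(G_k(\nu))\ge e^{-o(\beta_N)}$, uniformly in $k$ and
$\nu\in\cD_N$. If not, there are a fixed $k$, a constant $c>0$ and a
subsequence $\nu_N\to\nu$, with $\nu_N\in\cD_N$, such that
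$\mu_0(G_k(\nu_N))\le e^{-c\beta_N}$. Use \eqref{eq:weight} with
$b=\langle\nu,\sigma_k\rangle+\epsilon/2$. Then $O(\nu,\phi)$ is
non-polar. Since $\sigma_k$ is tame, we also have
$O(\nu_N,\phi)\subset G_k(\nu_N)$ for large $N$. This contradicts (4).

By Fubini's theorem, the configurations such that
\[
x_k\in G_k\Bigl(\frac1{N-1}\sum_{i<k}\delta_{x_i}\Bigr),
\qquad1\le k\le N,
\]
thus have measure at least $e^{-o(N\beta_N)}$. They belong to
$\Omega_N(\sigma,\epsilon)$, by Lemma \ref{lem:greedy} with
$\tau_k=\delta_{x_k}$.

\emph{Step 4: (4) implies (1).}
For $\mathcal G\subset\cP(S)$ put
\[
Z_N(\mathcal G):=\int_{\delta_N\in\mathcal G}e^{-\beta_NH}\,d\mu_0^{\otimes N}.
\]
If $\mathcal G$ is closed, the upper limit of
$(N\beta_N)^{-1}\log Z_N(\mathcal G)$ is at most $-\inf_{\mathcal G}E$, by
\eqref{eq:closed}. If $\mathcal G$ is open, the lower limit is at least
$-\inf_{\mathcal G}E$, by Step 3. Taking $\mathcal G=\cP(S)$ gives
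$f_{N,0}\to f_0(0)$, and dividing by $Z_{N,0}$ gives the LDP.

\emph{Step 5: (4) implies (3).}
Let $\sigma$ be a probability measure of finite energy carried by
$S\cap V$, and let $\eta>0$. Recall that $\sigma$ has no atoms. After an
arbitrarily small change of $E(\sigma)$ we may thus assume that $\sigma$
is a finite convex combination $\sum p_a\sigma^a$, where $p_a\le\eta$ and
the supports of the $\sigma^a\in\cP(S)$ have disjoint closed
neighborhoods $Q_a\subset V$.

By Step 3, Lemma \ref{lem:count}(a) and a diagonal argument, there are,
for each $a$, $N$-point configurations with empirical measures
$\delta_N^a\to\sigma^a$ such that $H/N\to E(\sigma^a)$ and
$\delta_N^a(A_N)\to1$. Put $\mu_N=\sum p_a\delta_N^a|_{Q_a}$. Then
$\mu_N(A_N\cap V)\to1$. Since $W$ is finite and continuous on
$Q_a\times Q_{a'}$ for $a\ne a'$, \eqref{eq:trunc} gives
\[
\limsup E^N(\mu_N)\le E(\sigma)+\tfrac12\sum p_a^2\le E(\sigma)+\eta/2 .
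\]
Now \eqref{eq:crit} follows from \eqref{eq:cap}. Hence (1)--(4) are
equivalent.

\emph{Step 6: The Bernstein-Markov property.}
By Lemma \ref{lem:bm}, (5) always implies (2). If $S$ is locally regular,
the non-empty set $O(\nu,\phi-t)$ in that lemma is non-polar, so (4)
implies (5). \qed

\subsection{Recovering the free energy from the empirical measure}

The next two propositions prove the last assertion of Theorem
\ref{thm:main}. Note that the LDP implies hypothesis (a) below.

\begin{prop}\label{prop:cavity}
Assume that $\mu_0$ does not charge polar sets, and consider the gas with
weight $\phi$. Then $f_{N,\phi}\to f_\phi(0)$ in each of the following
cases:

(a) The distance from $\delta_N$ to the set of minimizers of $E_\phi$ on
$\cP(S)$ tends to $0$ in probability.

(b) $E$ is convex on $\cP(S)$ and $\E(\delta_N)$ converges to a minimizer
of $E_\phi$.
\end{prop}

\begin{proof}
\emph{Step 1: For every minimizer $\mu$ and every $\epsilon>0$ there is a
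tame probability measure $\tau\le C\mu_0$ such that}
\begin{equation}\label{eq:test}
\int(U_\mu+\phi)\,d\tau<E(\mu)+f_\phi(0)+\epsilon .
\end{equation}
Compare $\mu$ with $(1+tu)\mu$, where $u$ is bounded with mean zero and
$t$ is small. This shows that $U_\mu+\phi$ is $\mu$-a.e. equal to its
mean $c=E(\mu)+f_\phi(0)$. By lower semi-continuity, $U_\mu+\phi\le c$ on
$\supp\mu$. Fix a point $x_0\in\supp\mu$ where equality holds. The
restriction of $U_\mu$ to $\supp\mu$ is continuous at $x_0$. As in Lemma
\ref{lem:tame}(a), the same is true for the potential of
$\mu_\rho:=\mu|_{B(x_0,\rho)}$.

Choose $\rho$ with $U_{\mu_\rho}(x_0)<\epsilon/(2\kappa)$. Then choose
$\rho'<\rho$ such that $U_{\mu_\rho}<\epsilon/(2\kappa)$ on
$\supp\mu_{\rho'}$. By \eqref{eq:mp}, $U_{\mu_{\rho'}}\le\epsilon/2$ on
$X$, while the potential of $\mu-\mu_{\rho'}$ is continuous near $x_0$.
So $U_\mu+\phi<c+\epsilon$ on a neighborhood of $x_0$. This neighborhood
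is charged by $\mu_0$, and Lemma \ref{lem:tame} provides $\tau$.

\emph{Step 2: The cavity inequality.}
Put $\nu=\frac1{N-1}\sum_{j\ge2}\delta_{x_j}$ and
\[
h_N:=-\frac1{\beta_N}\log\int e^{-\beta_N(U_\nu+\phi)}\,d\mu_0 .
\]
Let $q=e^{-\beta_NH_\phi}/Z_{N,\phi}$ and $q_i=\int q\,d\mu_0(x_i)$. The
tensorization inequality for entropy \cite[Prop 5.6]{Le}, valid for any
probability density with respect to a product probability measure, states
that
\[
\int q\log q\,d\mu_0^{\otimes N}\le
\sum_{i=1}^N\int q\log(q/q_i)\,d\mu_0^{\otimes N}.
\]
Here $\log(q/q_1)=\beta_N(h_N-U_\nu(x_1)-\phi(x_1))$. Dividing by
$N\beta_N$ and using symmetry, we get
\[
f_{N,\phi}-\E(H/N)-\E\phi(x_1)\le\E h_N-\E U_\nu(x_1)-\E\phi(x_1).
\]
Since $\E U_\nu(x_1)=2\E(H/N)<\infty$, this means that
\begin{equation}\label{eq:cavity}
f_{N,\phi}\le\E(h_N-H/N).
\end{equation}

\emph{Step 3: Conclusion.}
For $\tau$ as in Step 1, Jensen's inequality gives, uniformly on $S^N$,
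\begin{equation}\label{eq:jensen}
h_N\le\int(U_\nu+\phi)\,d\tau+\frac{\log C}{\beta_N}
=\int U_\tau\,d\delta_N+\int\phi\,d\tau+o(1).
\end{equation}
In particular, $h_N-H/N$ is uniformly bounded above. By \eqref{eq:test},
\eqref{eq:jensen} and \eqref{eq:closed}, each minimizer has a
neighborhood $\mathcal G$ such that $h_N-H/N\le f_\phi(0)+2\epsilon$
whenever $\delta_N\in\mathcal G$ and $N$ is large. Finitely many of these
neighborhoods cover the set of minimizers. In case (a), \eqref{eq:cavity}
therefore gives $\limsup f_{N,\phi}\le f_\phi(0)+2\epsilon$.

In case (b), let $\mu=\lim\E(\delta_N)$. The convex lsc functional $E$ is
a supremum of continuous affine functionals $\ell$. Each of them
satisfies $H/N\ge\ell(\delta_N)-o(1)$ uniformly, by \eqref{eq:min}. Hence
$\liminf\E(H/N)\ge E(\mu)$, and \eqref{eq:test}--\eqref{eq:jensen} give
$\limsup f_{N,\phi}\le f_\phi(0)+\epsilon$. In both cases the reverse
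bound is \eqref{eq:min}.
\end{proof}

\begin{prop}
Let $\mu_0$ be any prior and let $\beta_N=p(N-1)$. If the
zero-temperature LDP holds, then $f_{N,0}\to f_0(0)$.
\end{prop}

\begin{proof}
Write $f=f_0(0)$ and $Z_{N,0}=\exp(-pN^2(f+c_N))$. Each $c_N$ is finite,
since $S$ is infinite. By \eqref{eq:min} we must show that
$\limsup c_N\le0$.

Fix $\epsilon\in\,]0,1/10[$. Since minimizers have no atoms, there are
$\sigma_1,\sigma_2\in\cP(S)$ with disjoint supports such that
$E((\sigma_1+\sigma_2)/2)<f+\epsilon$. Let $V_1,V_2$ be open
neighborhoods of these supports, with disjoint closures. Choose open
neighborhoods $\mathcal G_i$ of $\sigma_i$ such that all
$\mu_i\in\mathcal G_i$ satisfy
\[
\mu_i(V_i)>\frac1{1+\epsilon},\qquad
\int_{V_1\times V_2}W\,d(\mu_1\otimes\mu_2)
\le\langle\sigma_1,\sigma_2\rangle+\epsilon .
\]
Put $n=\lceil(1+\epsilon)N/2\rceil$. For large $N$ the LDP gives
\[
Z_n(\mathcal G_i)\ge\exp\bigl(-pn^2(E(\sigma_i)+c_n+\epsilon)\bigr).
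\]
Given two $n$-point configurations with empirical measures in
$\mathcal G_1$ and $\mathcal G_2$, we can keep $\lceil N/2\rceil$ points
of the first in $V_1$ and $\lfloor N/2\rfloor$ points of the second in
$V_2$. There are at most $4^n$ choices of indices. For any number of
particles the Boltzmann factor is $\exp(-p\sum_{i<j}W(x_i,x_j))$, and
deleting points increases it. Hence
\[
Z_n(\mathcal G_1)Z_n(\mathcal G_2)\le
4^n\exp\bigl(pn^2(\langle\sigma_1,\sigma_2\rangle+\epsilon)\bigr)Z_{N,0}.
\]
For large $N$ this yields $N^2(f+c_N)\le n^2(4f+2c_n+8\epsilon)$, and so
\[
c_N\le\tfrac34\max(c_n,0)+3(f+1)\epsilon .
\]
Since $n<N$, induction shows that $(c_N)$ is bounded above. Taking upper
limits then gives $\limsup c_N\le12(f+1)\epsilon$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:gamma}}

Jensen's inequality, applied with product measures, gives
$f_{N,\phi}\le f_\phi(1/\beta_N)$. So item (4) implies item (6), by
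\eqref{eq:min} and Theorem \ref{thm:main}.

For the converse we use the known limit at positive temperature: for an
lsc kernel on a compact space and a constant $\beta_N=1/T$ with
$f_\phi(T)<\infty$, one has $f_{N,\phi}\to f_\phi(T)$ (see \cite{DLR,GZ}
and the proof of \cite[Theorem 4.2]{B}). Given $\phi$, we can therefore
let $\beta_N\to\infty$ so slowly that
$f_{N,\phi}\to\lim_{T\to0}f_\phi(T)$. If (6) holds, Theorem
\ref{thm:main} identifies this limit with $f_\phi(0)$. \qed

\section{The Riesz gas at fixed temperature}\label{sec:riesz}

\subsection{Proof of Theorem \ref{thm:riesz}}

Write $\sigma=\mu_\phi$ and $f=f_\phi(0)$. We may assume that $\phi\ge0$.
The compact set $\Lambda_r$ lies within distance $r$ of $S$, so
$\liminf_{r\to0}\inf_{\cP(\Lambda_r)}E_\phi\ge f$ always holds. Since the
minimizer is unique, configurations in $S^N$ with $H_\phi/N\to f$ satisfy
$\delta_N\to\sigma$ and $H/N\to E(\sigma)$. Thus Lemma \ref{lem:lsc}
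applies to them. For the same reason it applies to measures
$\mu_r\in\cP(\Lambda_r)$ with $E_\phi(\mu_r)\to f$.

\emph{Step 1: (1) implies (2).}
Fix $\theta>0$ and a sequence of radii $r\to0$. Put
$N=\lceil g(r)/\theta\rceil$. After passing to a subsequence these
integers are distinct. Set
\[
A_N:=\{x\in S:\ \mu_0(B(x,r/2))\ge e^{-Lg(r)}\}.
\]
The set $S\setminus A_N$ is covered by $O(r^{-d})$ balls of radius $r/2$
with centers in it, so its mass is $O(r^{-d}e^{-Lg(r)})$. By the
assumptions on $L$ and $\beta_N$, the sets $A_N$ form an asymptotic
carrier. Take the configurations of Lemma \ref{lem:count}(b), and let
$\omega_i$ be normalized Lebesgue measure on $B(x_i,r/2)$. If
$x_i\in A_N$, then $\omega_i$ is carried by $\Lambda_r$.

Since $s<d$, we have $U_{\omega_i}\le Cg(r)$. Treating the cases
$|x_i-x_j|<2r$ and $|x_i-x_j|\ge2r$ separately, we deduce that
$\langle\omega_i,\omega_j\rangle\le CW(x_i,x_j)$. Moreover,
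$\langle\omega_i,\omega_j\rangle-W(x_i,x_j)\to0$ uniformly when
$|x_i-x_j|$ is bounded away from $0$. By \eqref{eq:ui} the measure
$\omega=N^{-1}\sum\omega_i$ therefore satisfies
\[
E_\phi(\omega)\le H_\phi/N+Cg(r)/N+o(1)\le f+C\theta+o(1),
\]
with $C$ independent of $\theta$. Also $\omega(\Lambda_r)\to1$.
Restricting $\omega$ to $\Lambda_r$ and normalizing proves (2), since
$\theta$ and the sequence of radii were arbitrary.

\emph{Step 2: (2) implies (1).}
Fix $\theta\in\,]0,1[$ and define $r=r_N$ by $g(r)=\theta N$. Take
$\mu_r\in\cP(\Lambda_r)$ with $E_\phi(\mu_r)\to f$. Choose $R$, depending
only on $\theta$ and $s$, such that $W(x',y')\le(1+\theta)W(x,y)$
whenever $|x-y|\ge Rr$ and $|x-x'|,|y-y'|\le r$.

Sample $n=\lceil(1+\theta)N\rceil$ independent points $y_i$ from $\mu_r$.
Since $g(Rr)$ is comparable to $N$, \eqref{eq:ui} shows that the expected
number of pairs at distance less than $Rr$ is at most
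\[
\frac{n^2}{g(Rr)}\int_{|x-y|\le Rr}W\,d\mu_r^{\otimes2}=o(N).
\]
The non-negative random variable
\[
Y:=\frac1{N-1}\sum_{i<j\le n}W(y_i,y_j)+\sum_{i\le n}\phi(y_i)
\]
has mean at most $N((1+\theta)^2f+o(1))$. By Markov's inequality,
$Y\le(1+\theta)\E Y$ with probability at least $\theta/(1+\theta)$. So
for large $N$ some sample satisfies this bound and has at most $\theta N$
close pairs. Delete one point from each close pair, and further points
until $N$ remain. We obtain $y_1,\dots,y_N\in\Lambda_r$ such that
\[
H_\phi/N\le(1+\theta)^4f+o(1)\qquad\text{on }\prod_iB(y_i,r).
\]
This product has measure at least $e^{-L\theta N^2}$. Hence
\[
\limsup f_{N,\phi}\le(1+\theta)^4f+L\theta\sup_N(N/\beta_N).
\]
Let $\theta\to0$ and use \eqref{eq:min}.

\emph{Step 3: Item (3).}
If (1) holds, then \eqref{eq:closed} and the uniqueness of $\sigma$ show
that $\delta_N\to\sigma$ in probability. This gives (3). The converse is
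Proposition \ref{prop:cavity}(b).

\emph{Step 4: Item (4).}
By Lemma \ref{lem:bm}, (4) implies (1). Assume that (1) holds and (4)
fails. Take $t$, $\nu_N$ and $\nu$ from that lemma, and put
$A_N=S\setminus O(\nu_N,\phi-t)$.

For $s\ge d-2$ the domination principle holds. It says that, for
compactly supported probability measures $\sigma,\nu$ with
$E(\sigma)<\infty$, an inequality $U_\sigma\le U_\nu+C$ which holds
$\sigma$-a.e. holds everywhere (\cite[Chapter I]{La},
\cite[Theorem II.3.2]{SaT}, \cite[Section 2.1]{B}). Now $U_\sigma+\phi$
is $\sigma$-a.e. constant and, by regularity, at least equal to this
constant on $S$. So $U_\nu+\phi\ge t$ $\sigma$-a.e. would imply
$U_\nu+\phi\ge t$ on $S$, as in \cite[Prop 2.19]{B}. Hence $\sigma$
charges the non-empty set $O(\nu,\phi-t)$. Let $K$ and $V$ be given by
Lemma \ref{lem:thin} with $\eta=1/2$.

Fix a positive integer $k$ and a closed neighborhood $Q\subset V$ of $K$.
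Since $\beta_{kN}=O(\beta_N)$, the sets $A'_{kN}:=A_N$ also form an
asymptotic carrier. Lemma \ref{lem:count}(b) gives $kN$-point
configurations with $\delta_{kN}\to\sigma$, $H/(kN)\to E(\sigma)$ and
$\delta_{kN}(A_N)\to1$. By Lemma \ref{lem:lsc}, and counting the diagonal
terms as in \eqref{eq:trunc},
\[
\liminf\delta_{kN}(A_N\cap Q)\ge\sigma(K),\qquad
\limsup E^N(\delta_{kN}|_Q)\le E(\sigma|_Q)+\frac1{2k}.
\]
Apply \eqref{eq:cap}, let $k\to\infty$ and shrink $Q$ to $K$. We get
$\liminf\cC^N(A_N\cap V)\ge\sigma(K)^2/E(\sigma|_K)$, which contradicts
the choice of $K$ and $V$. \qed

\begin{rem}
In Step 1 one can use any probability measures $\omega_i$ on $B(x_i,r/2)$
with $U_{\omega_i}\le Cg(r)$. If they can be taken on $S$, then
$\Lambda_r$ may be replaced by $\Lambda_r\cap S$ in the theorem. This is
the case, for example, when $s=0$ and $S$ is an interval.
\end{rem}

\subsection{Orthogonal polynomials and the proof of Corollary
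\ref{cor:op}}

Take $d=2$, $s=0$, $\phi=0$ and $\beta_N=2(N-1)$. Then item (2) of
Theorem \ref{thm:riesz} is \eqref{eq:lambda}. If \eqref{eq:lambda} holds
for one $L$, it holds for all larger ones. By the standard determinantal
formulas, $\E(\delta_N)$ is the measure in the corollary and
\[
\int\prod_{i<j}|z_i-z_j|^2\,d\mu_0^{\otimes N}=N!\prod_{k<N}\|P_k\|^2 .
\]
Put $a_k=\log\|P_k\|-k\log\capa(S)$. Then item (1) says that
$\sum_{k<N}a_k=o(N^2)$, while regularity says that $a_k=o(k)$. It remains
to show that the former implies the latter.

Multiplying $P_k$ by the Chebyshev polynomial of $S$ of degree $l$ gives
$a_{k+l}\le a_k+b_l$, where $b_l=o(l)$. Since $a_0=0$, we get
$a_k\le o(k)$ and $\sum_{j<2k}a_j\le ka_k+o(k^2)$. So item (1) forces
$a_k=o(k)$. \qed

\begin{rem}
In this case \eqref{eq:bm} is the usual weighted Bernstein-Markov
inequality for polynomials of degree $N-1$ with zeros in $X$. The
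restriction on the zeros does not affect our results, since they hold for
every large disc $X=B(0,R)$. Indeed, moving a zero $a\notin X$ to
$Ra/|a|$ changes $\log|z-a|$ on $S$ only by a constant plus $O(1/R)$.
\end{rem}

\section{Appendix}

\subsection{The maximum principle cannot be omitted}\label{sec:nomp}

\begin{prop}
There is a positive definite continuous kernel $W$ on $X=[0,1]$, infinite
exactly on the diagonal, such that $X$ is locally regular and Lebesgue
measure does not charge polar sets and has the Energy Approximation
Property, but is not strongly determining.
\end{prop}

\begin{proof}
Let $W_0=1-\log|x-y|$, let $K$ be the ternary Cantor set, and put
$G=X\setminus K$. Take a continuous partition of unity $(h_k)_{k\ge1}$ on
$G$, subordinate to compact intervals $J_k\subset G$ which are locally
finite in $G$ and whose lengths tend to $0$. Choose intervals
$I_k\subset J_k$ of $W_0$-capacity at most $4^{-k}$, points $y_k\in I_k$,
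and continuous functions $b_k\ge0$ supported in $I_k$ with $b_k(y_k)=1$.
Put
\[
W(x,y):=W_0(x,y)+\sum_ku_k(x)u_k(y),\qquad u_k:=2^{-k}h_k+8^kb_k .
\]
This kernel is positive definite. It is continuous because the sum is
locally finite off the diagonal. On $G$ the potentials for $W$ and $W_0$
differ by a continuous function, and $W-W_0$ is locally bounded on
$G\times G$. On $K\times X$ the two kernels agree. Since intervals and
$K$ are locally regular for $W_0$, it follows that $X$ is locally regular
for $W$.

Let $X_n=X\setminus\bigcup_{k>n}I_k$. By \eqref{eq:cap}, measures of
bounded $W_0$-energy have mass $O(2^{-n})$ outside $X_n$. Lebesgue
measure restricted to $X_n$ has finite $W$-energy, so Lebesgue measure
does not charge polar sets. Given $\mu$ of finite energy, mollification
and a slight contraction give absolutely continuous $\mu_j\to\mu$ in
$\cP(X)$ whose $W_0$-energies tend to that of $\mu$. Since
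$u_k\le2^{-k}$ on $X_n$ for $k>n$,
\[
\limsup_{j\to\infty}E(\mu_j|_{X_n})\le E(\mu)+4^{-n}.
\]
Normalizing and letting $n\to\infty$ gives the Energy Approximation
Property.

Finally, let $\nu=\sum2^{-k}\delta_{y_k}$. Then $U_\nu\ge\sum2^kh_k$,
which tends to $\infty$ as $x\in G$ approaches $K$. Since $K$ is
non-polar for $W_0$, there is a finite $b>\min_KU_\nu$. Take a continuous
$\chi:X\to[0,1]$ which equals $1$ on $K$ and is supported sufficiently
near $K$. Then $O(\nu,-b\chi)$ is a non-empty subset of the null set $K$.
\end{proof}

\subsection{A single weight when $\alpha>2$}\label{sec:fixed}

\begin{prop}
Let $0<s<d-2$ and let $\beta_N$ be as in Theorem \ref{thm:riesz}. There
are a regular pair $(S,\phi)$ and a prior with support $S$, not charging
polar sets, such that $f_\phi$ is continuous at $0$ and
$f_{N,\phi}\to f_\phi(0)$, but \eqref{eq:bm} fails. Moreover, $\mu_0$ is
not determining for $(S,\phi)$: for some probability measure $\nu$ the
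$\mu_0$-essential infimum of $U_\nu+\phi$ exceeds its minimum on $S$.
\end{prop}

\begin{proof}
We omit the irrelevant constant $c_0$. Let $\sigma$ be the uniform
probability measure on the unit sphere $\Sigma$. The kernel is strictly
superharmonic, so $U_\sigma$ equals a constant $a<1$ on $\Sigma$. Let $B$
be a unit ball on which $|x|^{-s}\le(1-a)/2$. Put $S=\Sigma\cup B$, with
$\phi=0$ on $\Sigma$ and $\phi=a$ on $B$. Then $U_\sigma+\phi\ge a$ on
$S$, with equality on $\Sigma$. Hence $\sigma=\mu_\phi$ and $(S,\phi)$ is
regular.

Fix a small $\epsilon>0$ and a dense sequence $(y_k)_{k\ge1}$ in the
interior of $B$. Let $\omega_k$ be normalized Lebesgue measure on a ball
$B_k\subset B$, centered at $y_k$, on which
$\epsilon2^{-k}|x-y_k|^{-s}\ge1$. Put
\[
\mu_0:=\tfrac12\sigma+c\sum_ke^{-k^2}\omega_k,
\]
where $c$ normalizes the mass. Then $f_\phi(T)\le f_\phi(0)+T\log2$.
Since $f_{N,\phi}\le f_\phi(1/\beta_N)$, this gives both convergence
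statements.

Define $\nu_N\in\cD_N$ by placing $\lceil\epsilon2^{-k}N\rceil$ points at
$y_k$ for each $k\le\epsilon N$, and the rest of the $N-1$ points at the
origin. For large $N$ we have $U_{\nu_N}+\phi\ge1-3\epsilon$ on $\Sigma$
and on these $B_k$, that is, outside a set of $\mu_0$-measure
$O(e^{-\epsilon^2N^2})$. On the other hand, the Lebesgue mean of
$U_{\nu_N}+\phi$ over $B$ is at most $(1+a)/2+C\epsilon$, with $C$
depending only on $d$ and $s$. This is less than $1-4\epsilon$ if
$\epsilon$ is small, so \eqref{eq:bm} fails. The same estimates for
$\nu=(1-\epsilon)\delta_0+\epsilon\sum2^{-k}\delta_{y_k}$ prove the last
assertion.
\end{proof}

\end{document}
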